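# A MULTIVARIABLE MÜNTZ-TYPE THEOREM FOR THE MOMENTS OF COMPLEX MEASURES

Claude

*Autonomous unpublished manuscript*

We show that the integer zeros in a cone of a bounded holomorphic function on $\mathbb C_+^n$ lie on few affine subspaces, with a bound whose exponent is optimal. This gives a Müntz-type criterion, in every dimension, for a set of moments to determine a complex measure. Its weakest case is the condition $\sum\|\lambda\|^{-n}=\infty$, proposed by Korevaar for $n=2$. The proof rests on a new estimate for lattice points on hypersurfaces of large degree. We deduce a discrete Phragmén–Lindelöf theorem and an approximate moment theorem for sets of density zero.

**1. Introduction.** Which of the moments $\int x^\lambda\,d\mu$ are needed to determine a complex measure $\mu$ carried by a bounded part of the open positive orthant? Chalendar and Partington [6] showed that geometric bounds on all the moments confine $\mu$ to a box. They also showed that a holomorphic function of moderate growth on a product of half-planes is controlled by its values at all lattice points. In one variable far fewer data suffice: by Müntz's theorem, the moments with exponents in $\Lambda$ determine every such $\mu$ exactly when $\sum_{\lambda\in\Lambda}1/\lambda=\infty$.

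In several variables the question is an old one; see [3, 11, 15]. The classical criteria for sets without special structure, due to Korevaar and Hellerstein [14], Ronkin [17] and Berndtsson [1], ask for positive density. Korevaar conjectured (see [10]) that $\sum\|\lambda\|^{-2}=\infty$ is enough for lattice points in an angle inside the quadrant.

Our main result, Theorem 3.1, is a structure theorem for the set of vanishing moments, and more generally of exponentially small ones, in every dimension. It shows that this set can be large only by concentrating on affine subspaces. The resulting uniqueness criterion contains the $n$-dimensional form of Korevaar's conjecture and applies to much thinner sets when they are not concentrated. The theorem is arithmetic in nature: even its weakest case is false for separated sets of real exponents.

Throughout, $n\ge2$, $\mathbb N=\{0,1,\dots\}$, $\mathbb R_+=(0,\infty)$ and $\mathbb C_+=\{\operatorname{Re}z>0\}$. We write $\langle z,w\rangle=\sum z_jw_j$ and $s(z)=z_1+\dots+z_n$, and $\|\cdot\|$ is the Euclidean norm. Unless otherwise indicated, $C$ and $c$ are positive constants that depend only on $n$ and may change from line to line.

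A *flat* is a nonempty affine subspace $F$ of $\mathbb R^n$, and $F_{\mathbb C}$ is its complexification. It has *height at most* $H$ if it meets $\mathbb Z^n$ and its direction is spanned by integer vectors of norm at most $H$. An *inner cone* is a closed cone contained in $\mathbb R_+^n\cup\{0\}$.

For $\Lambda\subset\mathbb N^n\setminus\{0\}$ and $k\in\mathbb N$, put $\Lambda_k=\{\lambda\in\Lambda:2^k\le s(\lambda)<2^{k+1}\}$. The density and the concentration of this block are

$$\delta_k=2^{-kn}\,\#\Lambda_k,\qquad \tau_k=2^{-k}\max_{\dim F\ge1}\bigl(\#(\Lambda_k\cap F)\bigr)^{1/\dim F},\tag{1}$$

where $F$ runs over flats. Thus $\delta_k^{1/n}\le\tau_k\le2$. We call $\Lambda$ a *Müntz set* if it lies in an inner cone and

$$\sum_{k:\,\Lambda_k\neq\emptyset}\delta_k\,\tau_k^{-\kappa}=\infty\qquad\text{for some }\kappa<\frac{n-1}2 .\tag{2}$$

We shall prove that the moments indexed by a Müntz set determine the measure, and that $(n-1)/2$ cannot be increased.

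For $\kappa=0$, condition (2) says that $\sum\|\lambda\|^{-n}=\infty$. For sets in general position, meaning that $\tau_k=O(\delta_k^{1/n})$, it says that $\sum\delta_k^\gamma=\infty$ for some $\gamma>(n+1)/(2n)$. The critical density of such sets at distance $r$ from the origin is therefore $(\log r)^{-2n/(n+1)}$.

Section 2 contains the arithmetic results. In Section 3 we combine them with a decomposition of the cone, adapted to an increasing family of convex functions, to prove the structure theorem. Section 4 gives the applications and the examples that show sharpness.

**2. Lattice points on hypersurfaces of large degree.** Let $D$ be a positive integer. For $X\subset\mathbb C^n$, let $\mathcal H_X(D)$ be the dimension of the space of restrictions to $X$ of polynomials of degree at most $D$. We use the following bound of Chardin and Philippon; see [18] for related estimates.

THEOREM 2.1 ([7], Corollaire 3). *Let $V$ be a $p$-dimensional irreducible component of the common zero set of a family of polynomials of degree at most $D$. Then*
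$$\mathcal H_V(t)\ge\binom{t-(n-p)(D-1)+p}{p}\deg V\qquad\text{for } t>(n-p)(D-1).$$

The standard monomials of $V$, for a graded order, form a set closed under taking divisors. Dividing their exponents by $2n$ and rounding down gives $\mathcal H_V(2nD)\le(2n)^n\mathcal H_V(D)$. So the variety in Theorem 2.1 satisfies

$$\mathcal H_V(D)\ge cD^p\deg V.\tag{3}$$

The results of this section belong to the determinant method of Bombieri and Pila [4]. For points of size $W$ on plane curves, bounds that are sharp in the degree $D$ up to powers of $\log W$ appear in [2]. That loss is too large for us, since $D$ may be of order $W/\log W$. We shall lose only powers of $\log(W/D)$.

A *Lagrange system* for a finite set $X$ is a family of functions $P_x$, $x\in X$, with $P_x(x)=1$ and $P_x=0$ on $X\setminus\{x\}$.

LEMMA 2.2. *Let $L\ge1$ and $W=De^L$, and let $X\subset\mathbb Z^n$ lie in $\|z\|\le W$. Some $X'\subset X$ with $\#X'\ge\mathcal H_X(D)/2$ has a Lagrange system of polynomials of degree at most $D$ that are bounded by $e^{CDL}$ on $\|z\|\le4W$.*

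PROOF. Let $v(z)$ be the vector with entries $\prod_j\binom{z_j}{\alpha_j}$, where $\alpha\in\mathbb N^n$ and $s(\alpha)\le D$. It is integral at integer points. Since $\sum_{a\le D}(5W)^a/a!\le(5eW/D)^D$, we have $\|v(z)\|\le\Xi:=e^{CDL}$ for $\|z\|\le4W$.

Choose $N=\mathcal H_X(D)$ points of $X$ with independent vectors. These span a parallelepiped of volume at least 1. As long as some vector lies within $\Xi^{-1}$ of the span of the other remaining ones, delete it. After $m$ deletions we have $1\le\Xi^{-m}\Xi^{N-m}$, so $m\le N/2$. The surviving vectors have a dual system $v_x^*$ with $\|v_x^*\|\le\Xi$. Take $P_x=\langle v_x^*,v\rangle$. □

The next lemma is a version of the usual Bergman kernel trace argument. What matters is that its constant does not depend on $m$.

LEMMA 2.3. *Let $Y$ be an analytic subset of pure dimension $p\le n$ of the ball $\|z\|<2$ in $\mathbb C^m$, and let $T\ge1$. Suppose that $X\subset Y\cap\{\|z\|\le1\}$ has at most $e^T$ points and has a Lagrange system of holomorphic functions bounded by $e^T$ on the ball. Then $\#X\le CT^p\operatorname{vol}Y$.*

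PROOF. We may assume that $\operatorname{vol}Y<\infty$. Put $t=5T$, and give the span of the Lagrange system the norm $\|P\|^2=\int_Y|P|^2e^{-t\|z\|^2}$. Let $a\in Y$ with $\|a\|\le3/2$. Apply Lelong's mean value inequality on analytic sets ([8], Chapter III) to $|P(z)e^{-t\langle z-a,\bar a\rangle}|^2$, on the ball of radius $t^{-1/2}$ about $a$. It gives

$$|P(a)|^2e^{-t\|a\|^2}\le C_1t^p\|P\|^2.\tag{4}$$

Hence the Hermitian form obtained by integrating only over $\|z\|\le3/2$ has trace at most $C_1t^p\operatorname{vol}Y$.

If $\#X>2C_1t^p\operatorname{vol}Y$, then this form is at most $\|P\|^2/2$ for some $P$ with $\max_X|P|=1$. Since $|P|\le e^{2T}$ on the ball, (4) yields
$$e^{-t}\le2C_1t^p(\operatorname{vol}Y)\,e^{4T-9t/4}\le e^{5T-9t/4},$$
which is false. □

THEOREM 2.4. *Let $E$ be a flat of dimension $q\ge1$, and let $L,d\ge1$. Let $\mathcal B\subset\{\|z\|\le De^L\}$ be a ball in $E_{\mathbb C}$ for some Hermitian norm. Let $\phi$ be holomorphic on $\mathcal B$, with $|\phi|\le e^d$ on $\mathcal B$ and $\sup|\phi|\ge e^{-d}$ on the concentric ball $\frac14\mathcal B$. If $D\ge CdL^{n-1}$, then some polynomial of degree at most $D$, not identically zero on $E$, vanishes on*
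$$X=\{x\in\mathbb Z^n\cap\tfrac14\mathcal B:|\phi(x)|\le e^{-CDL}\}.$$

PROOF. Otherwise $\mathcal H_X(D)=\binom{D+q}q$. Take $X'$ and $P_x$ from Lemma 2.2. If the constant in the definition of $X$ is large, the function $\phi-\sum_{x\in X'}\phi(x)P_x$ differs from $\phi$ by at most $e^{-d}/2$, and it vanishes on $X'$. Identify $\frac12\mathcal B$ with the ball of radius 2 in $\mathbb C^q$. By Jensen's formula, the zero set of this function has volume at most $Cd$ there. Lemma 2.3 gives $D^q\le Cd(DL)^{q-1}$, contrary to the hypothesis on $D$. □

THEOREM 2.5. *Let $L$ be sufficiently large in terms of $n$, and let $D\ge e^{20nL}$. Consider a finite nonempty family of flats of height at most $e^L$, each containing an integer point of norm at most $De^L$. Give the members positive weights, and let $w(V)$ be the total weight of those contained in $V$.*

*Suppose that all members lie in a flat $E$, and in the zero set of a polynomial of degree at most $D$ that is not identically zero on $E$. Then there is a flat $E'\subsetneq E$ with*
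$$w(E')\ge L^{-C}D^{\dim E'-\dim E}\,w(E).$$

PROOF. Put $W=De^{3L}$. On each member choose a grid $\{x+\sum t_av_a:t_a\in\mathbb N,\ t_a\le De^L\}$, where the integer point $x$ and the integer basis $(v_a)$ are as in the hypothesis. Grid points have norm at most $W$. By the Schwartz–Zippel lemma, a polynomial of degree at most $D$ either vanishes on the member or vanishes on a proportion at most $e^{-L}$ of its grid.

Let $0=c_n<c_{n-1}<\dots<c_0$, with each constant large in terms of $n$ and the preceding one. Among irreducible varieties $V\subset E_{\mathbb C}$, choose one that maximizes
$$\frac{L^{c_{\dim V}}\,w(V)}{D^{\dim V}\deg V}.$$
Put $p=\dim V$ and $\Delta=\deg V$. Pick a member contained in $V$ with probability proportional to its weight, then a uniform point of its grid, and let $\nu$ be the law of this point.

Suppose that $p\ge1$, and let $P$ have degree at most $D$ and not vanish identically on $V$. The components of $V\cap\{P=0\}$ have total degree at most $D\Delta$, by Bézout's theorem. Maximality therefore gives

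$$\nu(P=0)\le L^{c_p-c_{p-1}}+e^{-L}.\tag{5}$$

In particular $V\ne E_{\mathbb C}$. If $\Delta=1$, comparison with $E_{\mathbb C}$ shows that $E'=V\cap\mathbb R^n$ works.

Suppose then that $\Delta\ge2$, so that $1\le p<n$. For the rest of the proof, constants may also depend on $c_p$. We contradict (5) by finding such a $P$ with $\nu(P=0)\ge L^{-C}$. Put $m=\lceil L^{c_p+n+1}\rceil$.

*Case 1: $\Delta\le m$.* Choose $p$ coordinates $x$ that are algebraically independent on $V$, and a further coordinate $y$ that is not an affine function of them on $V$. They satisfy an irreducible equation $Q(x,y)=0$ of degree at most $\Delta$. If $Q$ is not a multiple of a real polynomial, take $P=\bar Q$. So assume that $Q$ is real.

For some $v$ of the form $e_a$ or $e_a+e_b$, the algebraic function $y(x)$ has $\partial_v^2y\not\equiv0$. Thus
$$Q_1=Q_y\,(Q_y^2Q_{vv}-2Q_yQ_vQ_{vy}+Q_v^2Q_{yy})$$
does not vanish identically on $V$. The integer points $(x,y)$ of norm at most $W$ lie in $CW^{p-1}$ planes parallel to $v$ and to the $y$-axis. In each plane the set $\{Q=0,\,Q_1\ne0\}$ has at most $\Delta^C$ components, by the Milnor–Thom bound. Each component is the graph of a strictly convex or strictly concave function. By Jarník's theorem [12], it contains at most $CW^{2/3}$ of these integer points.

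Altogether there are at most $\Delta^CW^{p-1/3}$ such points. By counting coefficients, they are zeros of a nonzero polynomial $Q_2(x)$ of degree at most $\Delta^CW^{1-1/(3n)}$. Then $P=Q_1Q_2$ has degree at most $D$, and $\nu(P=0)=1$.

*Case 2: $\Delta>m$.* We look for a region that carries many points but little of the volume of $V$. The method of selecting it is modelled on the proof of the higher-order Cheeger inequalities in [16].

Consider the common zero set of all polynomials of degree at most $D$ that vanish on $V$, and let $V'$ be a component of it containing $V$. Then $V'\subset E_{\mathbb C}$ and $\mathcal H_{V'}(D)=\mathcal H_V(D)$. By (3) and maximality,

$$\mathcal H_V(D)\ge cD^{\dim V'}\deg V'\ge cL^{-c_p}D^p\Delta.\tag{6}$$

A generic real linear map to $\mathbb C^{p+1}$ sends $V$ onto a dense subset of a hypersurface of degree $\Delta$. Let $\mathcal P$ be the space of real polynomials of degree at most $m$ in the components of this map. Its dimension $N$ satisfies $cm^{p+1}\le N\le(m+1)^n$, and no nonzero element vanishes identically on $V$. We may assume that $\nu(P=0)<1/N$ for every nonzero $P\in\mathcal P$, since otherwise we are done.

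We next pass to radial isotropic position, as in [9]. Let $Q=(Q_1,\dots,Q_N)$ be a basis of $\mathcal P$. The function $\int\log\|AQ\|\,d\nu$ tends to infinity as $A\to\infty$ in $SL_N(\mathbb R)$. Indeed, if $A/\|A\|\to A_\infty$, then $\beta=\nu(A_\infty Q=0)<1/N$, and the integral is at least $(1-N\beta)\log\|A\|-O(1)$. At a minimum, the unit vector $e=AQ/\|AQ\|$ satisfies $\int e\otimes e\,d\nu=\mathrm{Id}/N$. Hence the pairs with $|\langle e(x),e(x')\rangle|>1/2$ have $\nu\otimes\nu$-measure at most $4/N$.

Let $G$ be a real Gaussian matrix with $r+1$ rows and $N$ columns, where $r=\lceil C\log N\rceil\ge n$. For fixed unit vectors $e,e'$, with probability at least $1-1/(2N)$ it multiplies the norms of $e$, $e'$ and $e\pm e'$ by $\sqrt{r+1}$ to within one percent [13]. Almost surely the components of $GAQ$ have no common complex zero. So we can choose $G$ such that $\Psi=[GAQ]:\mathbb C^n\to\mathbb P^r$ is holomorphic and

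$$\nu\otimes\nu\{\operatorname{dist}(\Psi(x),\Psi(x'))\le1/2\}\le5/N,\tag{7}$$

where the distance is the angle between lines.

Cover $\mathbb P^r$ by $N^C$ balls of radius $\varrho=1/40$. Call a ball heavy if its $\Psi_*\nu$-measure is at least $\frac12N^{-C}$. Take a maximal family of heavy balls whose centers are more than $8\varrho$ apart, and let $J$ be its size. The concentric balls of radius $9\varrho$ cover at least half of the measure. By (7) and the Cauchy–Schwarz inequality, $J\ge N/20$.

The concentric balls of radius $4\varrho$ are disjoint. By the formulas of Wirtinger and Crofton and by Bézout's theorem, the graph $\{(z/W,\Psi(z)):z\in V\}$ has volume at most $C\Delta m^p$ in $\mathbb P^n\times\mathbb P^r$. Over one of these balls its volume is therefore at most $C\Delta m^p/N\le C\Delta/m$.

Let $X$ be the set of atoms of $\nu$ that $\Psi$ maps to the corresponding heavy ball, so that $\nu(X)\ge L^{-C}$. Let $\zeta$ be the standard affine coordinates on $\mathbb P^r$ about its center. In the coordinates $(z/(2W),\zeta/(2\tan\varrho))$, the points over $X$ lie in the unit ball. The part of the graph in the ball of radius 2 has Euclidean volume at most $C\Delta/m$, because the two metrics are comparable there with absolute constants. Lemmas 2.2 and 2.3 give
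$$\mathcal H_X(D)\le C(DL)^p\Delta/m.$$
By (6), this is less than $\mathcal H_V(D)$. So some polynomial of degree at most $D$ vanishes on $X$ but not on $V$. □

**3. A structure theorem for integer zeros on $\mathbb C_+^n$.** In this section $f\not\equiv0$ is holomorphic on $\mathbb C_+^n$, with $|f|\le1$. Put
$$h(x)=\sup\{t^{-1}\log|f(tx+iy)|:t>0,\ y\in\mathbb R^n\},\qquad x\in\mathbb R_+^n.$$
Then $h$ is positively homogeneous and $\log|f(z)|\le h(\operatorname{Re}z)$.

THEOREM 3.1. *Let $\Gamma$ be an inner cone, let $\eta>0$, and let*
$$Z=\{\lambda\in\Gamma\cap\mathbb N^n,\ \lambda\neq0:\ \log|f(\lambda)|\le h(\lambda)-\eta\,s(\lambda)\}.$$
*For every sufficiently small $\tau>0$ there are finite families $\mathcal F_k$ of flats, with $\mathcal F_k$ covering $Z_k$, such that*

$$\sum_{k\ge0}\ \sum_{F\in\mathcal F_k}(\tau2^k)^{-\operatorname{codim}F}\le\tau^{-(n+1)/2}\Bigl(\log\frac1\tau\Bigr)^C.\tag{8}$$

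The flat $\mathbb R^n$ is allowed in (8), at cost 1. The set $Z$ contains all integer zeros of $f$ in $\Gamma$.

COROLLARY 3.2. *The set $Z$ contains no Müntz set.*

PROOF. Let $\Lambda\subset Z$, with $\delta_k$ and $\tau_k$ as in (1). If $\tau_k\le A\tau$ with $A\ge1$, then
$$\delta_k\le(A\tau)^n\sum_{F\in\mathcal F_k}(\tau2^k)^{-\operatorname{codim}F}.$$
Fixing $\tau$ and taking $A=2/\tau$ gives $\sum\delta_k<\infty$. Taking $A=1$ gives, for all small $\tau$,
$$\sum_{k:\,\tau_k\le\tau}\delta_k\le\tau^{(n-1)/2}\Bigl(\log\frac1\tau\Bigr)^C.$$
Summing over dyadic values of $\tau$, we see that the series in (2) converges. □

The proof of Theorem 3.1 takes up the rest of this section. We cut the cone into tubes on which the growth of $f$ is nearly linear. In each tube we count the maximal rational flats on which $f$ is unusually small. Since flats remain real when prolonged, each can be followed towards the origin until it crosses the rays transversally, and it is counted there.

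3.1. *Convex functions and tubes.* By compactness, we may assume that $\Gamma$ is the cone over $\theta_*+M_*$. Here $s(\theta_*)=1$, the set $M_*$ is a closed ball about 0 in the hyperplane $s=0$, and $\Omega=\theta_*+10M_*$ lies in $\mathbb R_+^n$. For $\theta\in\Omega$ and $k\in\mathbb N$, put
$$g_k(\theta)=\sup\{t^{-1}\log|f(t\theta+iy)|:0<t\le2^k,\ \|y\|\le2^k\}.$$
Let $h_k$ be the greatest convex minorant of $g_k$ on $\Omega$. Both sequences increase with $k$. The function $\max_{\|y\|\le1}|f(\theta+iy)|$ is positive and continuous, so $-C_f\le h_k\le g_k\le0$ for some $C_f\ge1$ depending on $f$ and $\Omega$.

LEMMA 3.3. *For $m\ge2$ we have $g_k\le h_{k+m}+8C_f4^{-m}$. Consequently $h$ is convex on $\Omega$, and $h_k\to h$ uniformly on $\theta_*+M_*$.*

PROOF. Put $\rho=2^k$ and $P=4^m\rho/(8C_f)$, and define
$$G(x)=\sup\Bigl\{\log|f(x+iy)|+\frac{\|x\|^2-\|y-y_0\|^2}P:\ y\in\mathbb R^n,\ \|y_0\|\le\rho\Bigr\}.$$
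The three lines theorem, applied to $f(z)\exp(\langle z-iy_0,z-iy_0\rangle/P)$, shows that $G$ is convex. Since $G(x)\le\|x\|^2/P$, the ratio $G(t\theta)/t$ increases with $t$. Hence $g_k(\theta)\le G(\rho\theta)/\rho$.

In particular $G(\rho\theta)\ge-C_f\rho$, so only terms with $\|y-y_0\|^2\le\rho^2+2C_f\rho P$ matter in the supremum. For these, $\|y\|\le2^m\rho$. Thus $G(\rho\theta)/\rho-\rho/P$ is a convex minorant of $g_{k+m}$, which proves the inequality. The rest follows from $g_k\to h$ and Dini's theorem. □

A *tube of level $\tau$* is a quadruple $T=(I,\theta_0,M,\ell)$ with the following properties. The set $I\subset\mathbb N$ is a finite interval, $M$ is an ellipsoid about 0 in $s=0$ with $\theta_0+10M\subset\Omega$, and $\ell$ is a real linear form such that
$$|h_k-\ell|\le\tau\quad\text{on }\theta_0+10M,\qquad k\in I.$$

LEMMA 3.4. *Let $T$ be a tube of level $\tau$, and let $A\ge C$. There are at most $CA^{(n+1)/2}\log A$ tubes $T'=(I',\theta',M',\ell')$ of level $\tau/A$, called the children of $T$, with*
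$$I'\subset I,\qquad\theta'\in\theta_0+2M,\qquad cA^{-1}M\subset M'\subset CA^{-1/2}M,$$
*such that the sets $I'\times(\theta'+M')$ cover $I\times(\theta_0+2M)$.*

PROOF. Identify $\theta_0+M$ with the unit ball of $\mathbb R^{n-1}$. Put $\varepsilon=c/A$, $\phi_k=(h_k-\ell)/\tau$ and
$$\psi_k(x)=\|x\|^2+\min_{\|y\|\le5}\bigl(\phi_k(y)+\|x-y\|\bigr).$$
These convex functions increase with $k$ and equal $\|x\|^2+\phi_k(x)$ for $\|x\|\le5$. For an affine function $a$, write $S_k(a)=\{\psi_k\le a\}$.

Fix $k\in I$ and $\|\theta\|\le2$. We use Caffarelli's centered sections [5]. Among affine functions with $a(\theta)=\psi_k(\theta)+\varepsilon$, choose one minimizing $\int(a-\psi_k)_+$. Then $\theta$ is the centroid of $S=S_k(a)$, so $\theta-S\subset(n-1)(S-\theta)$. It follows that $a-\psi_k\le n\varepsilon$. By John's theorem, $\theta+J\subset S\subset\theta+CJ$ for an ellipsoid $J$ about 0.

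Strong convexity gives $\operatorname{diam}S\le C\sqrt\varepsilon$. The slope of $a$ is a subgradient of $\psi_k$ at a point of $S$, so it is bounded by $C$. Hence $J$ contains a ball of radius $c\varepsilon$.

Let $\mathcal A$ consist of the affine functions with slope in $c\sqrt\varepsilon\,\mathbb Z^{n-1}$ and constant term in $\frac\varepsilon4\mathbb Z$, both bounded by $C$. Then $\#\mathcal A\le C\varepsilon^{-(n+1)/2}$. Some $a'\in\mathcal A$ satisfies $0\le a'-a\le\varepsilon$ on $\theta+3(S-\theta)$, and $\psi_k-a\ge2\varepsilon$ on the boundary of that set. Therefore

$$\theta+J\subset S_k(a')\subset\theta+CJ,\qquad a'-\psi_k\le C\varepsilon.\tag{9}$$

Assign the pair $(k,\theta)$ to $a'$.

Divide the pairs assigned to a given $a'$ into $C\log A$ groups, in each of which the volumes of the sets $S_k(a')$ agree to within a factor $1+c$. Let $k'\le k''$ be the extreme values of $k$ in a group. Put $S''=S_{k''}(a')$, and let $J''$ be the ellipsoid of a pair in the group with $k=k''$.

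For every pair $(k,\theta)$ in the group, $S''$ is a convex subset of $S_k(a')$ of almost full volume. It contains $\theta+\frac12J$, since otherwise a separating half-space would remove a fixed proportion of $\theta+J$. Also $J''\subset CJ$, by (9). So for $M'=cJ''$ we have $\theta+10M'\subset S''$ for all $\theta$ in the group, and at most $C$ of the sets $\theta+M'$ cover all these points.

For $k\in I'=[k',k'']$ we have $a'-C\varepsilon\le\psi_k\le a'$ on $S''$. On that set $\|x\|^2$ is within $C\varepsilon$ of an affine function. This supplies $\ell'$. □

3.2. *Deep flats.* From now on, tubes have level $\tau\le\tau_0$, where $\tau_0$ is small in terms of $n$ and $C_f$, and $M$ contains the Euclidean ball of radius $\tau^2$ in $s=0$. Children inherit these properties.

Fix such a tube $T$ and put $L=\log(1/\tau)$. Call $k\in I$ *interior* if it is at distance at least $L^2$ from both ends of $I$. Then $2^k\ge2^{L^2}$, which exceeds any fixed power of $1/\tau$. Suppose that interior integers exist, and let $k_-$ and $k_+$ be the first and the last.

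Write $z=s(z)\theta_0+z'$, and put $|z|^2=|s(z)|^2+\|z'\|_M^2$, where $\|\cdot\|_M$ is the Hermitian norm defined by $M$. Then $c\|z\|\le|z|\le C\tau^{-2}\|z\|$. Set
$$\Gamma_a=\{x\in\mathbb R^n\setminus\{0\}:|x'|\le a\,s(x)\},\qquad B(x,\varrho)=\{z\in\mathbb C^n:|z-x|\le\varrho\,s(x)\},$$
and $B(x)=B(x,1/100)$. The *scale* of $x$ is $\lfloor\log_2s(x)\rfloor$. Finally, let
$$U(z)=\log|f(z)|-\operatorname{Re}\bigl(\ell(z)+2\tau s(z)\bigr).$$
Lemma 3.3 with $m=\lfloor L^2/2\rfloor$ shows that

$$U(z)\le0\qquad\text{if }\operatorname{Re}z\in\Gamma_{10}\text{ and }|z|\le1000\cdot2^{k_+}.\tag{10}$$

LEMMA 3.5. *For each $\theta\in\theta_0+2M$ there is $y\in\mathbb R^n$ with $|y|\le\tau2^{k_-}$ and the following property. For interior $k$, let $\mathcal Z_k$ be the multiset of zeros of $\zeta\mapsto f(\zeta\theta+iy)$ in the disc $|2^{-k}\zeta-\frac32|<1$. Then*

$$\sum_k2^{-k}\#\mathcal Z_k\le C\tau,\tag{11}$$

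$$U(\zeta\theta+iy)\ge-C\tau2^k+\sum_{a\in\mathcal Z_k}\log\frac{|\zeta-a|}{2^k}\qquad\text{for }|2^{-k}\zeta-\tfrac32|\le\tfrac34.\tag{12}$$

PROOF. Let $k_1=\min I$. Since $g_{k_1}(\theta)\ge\ell(\theta)-\tau$, there are $t\le2^{k_1}$ and $\|y\|\le2^{k_1}$ such that $\psi(\zeta)=U(\zeta\theta+iy)$ satisfies $\psi(t)\ge-4\tau t$. The bound on $|y|$ follows from $k_--k_1\ge L^2$.

By (10), $\psi\le0$ on the right half-disc of radius $100\cdot2^{k_+}$. The Green function of this half-disc satisfies $G(t,a)\ge ct2^{-k}$ for $a$ in the $k$th disc. The discs have bounded overlap, so the Riesz decomposition gives (11).

The function $v=-\psi-\sum_{a\in\mathcal Z_k}G(\cdot,a)$ is nonnegative and superharmonic, is harmonic in the $k$th disc, and has $v(t)\le4\tau t$. The smaller disc in (12) has harmonic measure at least $ct2^{-k}$ from $t$. By Harnack's inequality, $v\le C\tau2^k$ on it. Now (12) follows from (11) and the bound $G(\zeta,a)\le\log(5\cdot2^k/|\zeta-a|)$. □

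Put $a_j=1+(n+3)(n-j)$ and $b_j=(3n^2)^j$. A flat $F$ of dimension $j$ is *admissible* if it has height at most $\tau^{-b_j}$. It is *deep at* $x\in F$ if
$$U\le-L^{a_j}\tau\,s(x)\quad\text{on }F_{\mathbb C}\cap B(x).$$
For interior $k$, consider the admissible flats that are deep at some point of $\Gamma_1$ of scale $k$. There are finitely many. Let $\mathcal M_k$ be the set of those that are maximal under inclusion.

The flat $\mathbb R^n$ is not deep at any $x\in\Gamma_2$ of interior scale. Indeed, take $\theta=x/s(x)$ and average (12) over the circle $|\zeta-s(x)|=s(x)/300$. Together with (11), this gives $\max_{B(x)}U\ge-C\tau s(x)$.

LEMMA 3.6. *Let $k$ be interior, let $R=2^k$, and let $E$ be a flat of dimension $q>j$. Consider a finite nonempty weighted family of admissible $j$-dimensional flats in $E$. Suppose that each member $F$ contains a point $x_F\in\Gamma_2$ of scale $k$ at which $E$ is not deep, and that $U\le-L^{a_j-1}\tau R$ on $F\cap B(x_F)$. Then some flat $E'\subsetneq E$ satisfies*
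$$w(E')\ge L^{-C}(\tau R)^{\dim E'-q}\,w(E).$$

PROOF. At the cost of a constant factor in the weight, we may assume that $|x_F-x|\le R/100$ for all $F$, where $x$ is one of the points $x_F$. Put $\mathcal B=E_{\mathbb C}\cap B(x,\frac12)$ and $\phi=fe^{-\ell-2\tau s}$. Then $|\phi|\le1$ on $\mathcal B$, and $\sup_{\frac14\mathcal B}|\phi|\ge e^{-d}$ with $d=2L^{a_q}\tau R$.

Let $D=\lceil L^{a_q+n}\tau R\rceil$ and $H=\lceil\tau^{-b_j-3}\rceil$. Each $F$ has an integer point within Euclidean distance $n\tau^{-b_j}$ of $x_F$. Its direction has a basis in $H^{-1}\mathbb Z^n$ consisting of vectors with $|v|\le C\tau$. Hence $F\cap B(x_F)$, which lies in $\frac14\mathcal B$, contains a $j$-dimensional grid of points of $H^{-1}\mathbb Z^n$ with $R>D$ points on each side.

Dilate by $H$, and use $L'=CL$ as the parameter of Section 2. Theorem 2.4 applies to all the grid points, because $D/d\ge L^n/2$ and $a_j-1\ge a_q+n+2$. The resulting polynomial vanishes on the grids, hence on all the dilated members. Since $D\ge\tau2^{L^2}\ge e^{20nL'}$, Theorem 2.5 gives $E'$. □

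LEMMA 3.7. *A flat $E$ of dimension $q\ge j$ contains at most $L^C(\tau2^k)^{q-j}$ members of $\mathcal M_k$ of dimension $j$.*

PROOF. We use induction on $q$, the case $q=j$ being clear. Let $q>j$, and suppose that $E$ contains such a member.

If $E$ is admissible, then by maximality it is not deep at any point of $\Gamma_1$ of scale $k$. Apply Lemma 3.6 with unit weights, and then the induction hypothesis to $E'$.

Suppose that $E$ is not admissible, and put $R=2^k$. The integer lattice in the direction of $E$ has rank less than $q$, or its last successive minimum exceeds $\tau^{-b_q}$. So $E$ has at most $C\tau^{b_q}R^q$ integer points of norm at most $CR$. Each of our members contains at least $c(\tau^{b_j}R)^j$ of them, and each point lies on at most $C\tau^{-njb_j}$ admissible flats of dimension $j$. The bound follows, since $b_q-(n+1)jb_j>n$. □

3.3. *Counting over all scales.* Fix $j<n$. For a $j$-dimensional flat $F\in\bigcup_k\mathcal M_k$, let $k(F)$ be the least $k$ with $F\in\mathcal M_k$. Put
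$$w(F)=(\tau2^{k(F)})^{j-n},\qquad N_j(T)=\sum_Fw(F).$$
If $T$ has no interior integers, put $N_j(T)=0$.

PROPOSITION 3.8. *We have $N_j(T)\le L^C$ for $0\le j<n$.*

PROOF. Lemma 3.7 and a geometric series show that, for every flat $E\ne\mathbb R^n$ and every integer $k$,

$$\sum_{F\subset E,\ k(F)\ge k}w(F)\le L^C(\tau2^k)^{\dim E-n}.\tag{13}$$

*Step 1: moving towards the origin.* Let $F$ be deep at a point $x_0\in\Gamma_1$ of scale $k(F)$, and put $s_0=s(x_0)$. By (10) and the three circles theorem, $U\le-cL^{a_j}\tau s_0$ on $F_{\mathbb C}\cap B(x_0,\frac14)$. Let $\xi\in F$ minimize $|\cdot|$, and put
$$r=\min\{s_0,\ \max(10|\xi|,2^{k_-})\}.$$

If $r=s_0$, let $x_F=x_0$. Otherwise let $v=(x_0-\xi)/s(x_0-\xi)$, which lies in $\Gamma_{11/9}$, and let $x_F=\xi+(r-s(\xi))v$. In both cases $x_F\in F\cap\Gamma_{3/2}$ and $s(x_F)=r$. We claim that

$$U\le-cL^{a_j}\tau r\quad\text{on }F_{\mathbb C}\cap B(x_F,\tfrac1{10}).\tag{14}$$

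Only the second case needs proof. Let $z$ lie in this set. Then $\operatorname{Re}z-\frac r4v\in\Gamma_3$. By (10), $U(z+\zeta v)\le0$ on the right half-disc with center $-r/4$ and radius $4s_0$. On the disc $|\zeta-(s_0-r)|\le s_0/20$ we have $z+\zeta v\in F_{\mathbb C}\cap B(x_0,\frac14)$. This disc has harmonic measure at least $cr/s_0$ from $\zeta=0$, and (14) follows.

The scale of $x_F$ is interior and at most $k(F)$. Let $\mathcal G_k$ be the set of flats $F$ for which it equals $k$. Apply Lemma 3.6 to $\mathcal G_k$ with $E=\mathbb R^n$, and then (13) to $E'$. This gives

$$\sum_{F\in\mathcal G_k}w(F)\le L^C.\tag{15}$$

We may therefore discard $\mathcal G_{k_-}$. For the other flats $|\xi|\ge r/10$, so every line in $F$ stays at $|\cdot|$-distance at least $r/10$ from the origin. It follows that the projection $x\mapsto x/s(x)$, restricted to $F\cap B(x_F)$, multiplies $|\cdot|$-distances by factors between $c/r$ and $C/r$. Its image lies in $\theta_0+2M$.

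*Step 2: hyperplanes.* Let $j=n-1$ and $H=\tau^{-nb_j}$. Each $F$ has an equation $\langle v,x\rangle=a$ with $v\in\mathbb Z^n$, $\|v\|\le H$ and $a\in\mathbb Z$. Call $x\in F\cap B(x_F)$ *isolated* if
$$\operatorname{dist}(\langle u,x\rangle,\mathbb Z)\ge H^{-n-1}$$
for every $u\in\mathbb Z^n$ with $\|u\|\le H$ that is not normal to $F$.

For such a $u$, the gradient of $\langle u,\cdot\rangle$ along $F$ has norm at least $1/H$. The ellipsoid $F\cap B(x_F)$ contains a Euclidean ball of radius $H$. So each $u$ excludes a proportion at most $CH^{-n-1}$ of the ellipsoid, and at least half of it consists of isolated points.

For each interior $k>k_-$, select $m_k=\min(\#\mathcal G_k,\lfloor\tau2^k\rfloor)$ members of $\mathcal G_k$. For $\theta\in\theta_0+2M$, let $V_k(\theta)$ be the number of selected flats that the ray through $\theta$ meets in an isolated point $t_F\theta$. By Step 1, the mean of $V_k$ over $\theta_0+2M$ is at least $cm_k$. For fixed $\theta$ and $k$, the numbers $t_F$ are at least $H^{-n-2}$ apart.

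Fix $\theta$ and take $y$ from Lemma 3.5. Let $\varphi$ be the linear form equal to 1 on $F$. The line $\zeta\theta+iy$ meets $F_{\mathbb C}$ at $\zeta_F=t_F(1-i\varphi(y))$, and $|\varphi(y)|\le|y|/|\xi|\le10\tau$. So both (12) and (14) apply at this point, and
$$\prod_{a\in\mathcal Z_k}2^{-k}|\zeta_F-a|\le\exp(-L^2\tau2^k).$$

In particular $V_k(\theta)=0$ if $\mathcal Z_k$ is empty. If $1\le\#\mathcal Z_k\le m_k$, Cartan's lemma covers the points $\zeta_F$ by at most $\#\mathcal Z_k$ discs whose radii sum to at most
$$C2^k\exp(-L^2\tau2^k/m_k)\le Ce^{-L^2}m_k/\tau.$$
The real parts $t_F$ are separated, so
$$V_k(\theta)\le\#\mathcal Z_k+\tau m_k.$$
This inequality is trivial when $\#\mathcal Z_k>m_k$. By (11),
$$\sum_k2^{-k}V_k(\theta)\le C\tau+\tau\sum_k2^{-k}m_k.$$
Averaging over $\theta$ gives $\sum_k2^{-k}m_k\le C\tau$.

The weight of $\mathcal G_k$ is at most $\#\mathcal G_k/(\tau2^k)$, and it is also bounded by (15). It is therefore at most $L^Cm_k/(\tau2^k)$. Summation gives $N_{n-1}(T)\le L^C$.

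*Step 3: lower dimensions.* Let $j\le n-2$, and assume the proposition for all larger dimensions and all tubes. Form the children of $T$ for a large constant $A=A(n)$. We may suppose that $\log(A/\tau)\le2L$. By (15), we may discard each $\mathcal G_k$ for which $k$ lies within $4L^2+1$ of an end of some child's interval.

Let $F$ be a remaining flat. Every $x\in F\cap B(x_F)$ lies in the cone $\Gamma_1$ of some child $T'$, at a scale $k_x\le k(F)+1$ that is interior for $T'$. By Step 1 and the inclusion $M'\subset CA^{-1/2}M$, at least $cA^{j/2}$ children occur in this way.

For each of them, $F$ is admissible and deep at $x$ in the sense of $T'$. Indeed, $|\cdot|$ is at most three times the norm of $T'$, so the ball $B(x)$ of $T'$ lies in $B(x_F,\frac1{10})$. On that ball the functions $U$ of the two tubes differ by at most $C\tau s(x)$. So (14) gives the required bound when $A$ is large.

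There are now two possibilities. The first is that $F$ belongs to the set $\mathcal M_{k_x}$ of each of these children. Its weight in each is then at least $(A/2)^{n-j}w(F)$.

The second is that $F$ lies in a larger flat $E$ belonging to the set $\mathcal M_{k_x}$ of some child. The index $k(E)$ in that child is at most $k(F)+1$. By (13), the flats $F$ associated with $E$ in this way have total weight at most $L^C$ times the weight of $E$ in the child.

Combining the two possibilities, we get
$$N_j(T)\le C_1A^{-j/2-(n-j)}\sum_{T'}N_j(T')+L^C\Bigl(1+\sum_{T'}\sum_{j<q<n}N_q(T')\Bigr),$$
where $C_1$ does not depend on $A$. The product of the first coefficient and the number of children is $O(A^{-(n-1-j)/2}\log A)$. We choose $A$ so that it is at most $1/2$.

Fix $K$, and let $S(\tau)$ be the supremum of $N_j$ over tubes of level $\tau$ with $I\subset[0,K]$. We have shown that
$$S(\tau)\le\tfrac12S(\tau/A)+L^C.$$
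Also $S(\tau)=0$ when $L^2>K$. Iteration gives $S(\tau)\le L^C$, with a larger constant that does not depend on $K$. □

PROOF OF THEOREM 3.1. For each $k$, choose a covering of the finite set $Z_k$ of least cost. It suffices to bound the sum over $k\le K$, uniformly in $K$.

Apply Lemma 3.4 to the tube $([0,K],\theta_*,M_*,0)$ of level $C_f$, with $A=C_f/\tau$. For small $\tau$ we obtain at most $\tau^{-(n+1)/2}L^2$ tubes of level $\tau$, and they satisfy the conventions of Section 3.2. Choose $k_0$ such that $h-h_k\le\eta/2$ on $\theta_*+M_*$ for $k\ge k_0$.

Cover $Z_k$ by $\mathbb R^n$ if $k<k_0$, or if $k$ is a noninterior element of the interval of one of our tubes. For any other $k\le K$, each $\lambda\in Z_k$ lies in the cone $\Gamma_1$ of a tube for which $k$ is interior. In that tube,
$$U(\lambda)\le-\tfrac12\eta\,s(\lambda)\le-L^{a_0}\tau\,s(\lambda).$$
Thus $\{\lambda\}$ is admissible and deep, and $\lambda$ lies in a member of $\mathcal M_k$.

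Summing a geometric series for each flat, we see that the total cost is at most
$$k_0+\sum_T\Bigl(2L^2+2+2\sum_{j<n}N_j(T)\Bigr).$$
Proposition 3.8 now gives (8). □

**4. Müntz-type theorems on $\mathbb R_+^n$ and their sharpness.**

4.1. *A discrete Phragmén–Lindelöf theorem and an approximate moment theorem.* Call $\Lambda\subset\mathbb N^n\cap\mathbb R_+^n$ a *Müntz set in every direction* if each nonempty open cone in $\mathbb R_+^n$ contains a Müntz subset of $\Lambda$. Such sets can have density zero. For functions of exponential growth and measures of bounded support, they can replace the full lattice in the theorems of [6].

THEOREM 4.1. *Let $f$ be holomorphic on $\mathbb C_+^n$, with $|f(z)|\le M_0e^{b\,s(\operatorname{Re}z)}$ for some $M_0>0$ and $b\in\mathbb R$.*

(i) *If $f$ vanishes on a Müntz set, then $f\equiv0$.*

(ii) *Let $\Lambda$ be a Müntz set in every direction, and let $C_1,\dots,C_n>0$. Suppose that for each $\varepsilon>0$ there is $A_\varepsilon$ with*

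$$|f(\lambda)|\le A_\varepsilon\prod_{j=1}^n(C_j+\varepsilon)^{\lambda_j},\qquad\lambda\in\Lambda.\tag{16}$$

*Then $|f(z)|\le M_0\prod_jC_j^{\operatorname{Re}z_j}$ on $\mathbb C_+^n$.*

PROOF. After dividing by $M_0e^{bs}$, we may assume that $|f|\le1$. Part (i) follows from Corollary 3.2.

For (ii), let $f\not\equiv0$. It suffices to show that $h(x)\le\sum x_j\log C_j$. The function $h$ is continuous, by Lemma 3.3. If the inequality fails somewhere, there are $\eta,\varepsilon>0$ and an inner cone $\Gamma$ with nonempty interior on which
$$h(x)-2\eta\,s(x)\ge\sum_j x_j\log(C_j+\varepsilon).$$
All but finitely many points of $\Lambda\cap\Gamma$ then lie in $Z$, contrary to Corollary 3.2. □

THEOREM 4.2. *Let $\mu_1,\mu_2$ be complex measures carried by a bounded subset of $\mathbb R_+^n$, and put $f(z)=\int x^z\,d(\mu_1-\mu_2)(x)$.*

(i) *If the moments of $\mu_1$ and $\mu_2$ agree on a Müntz set, then $\mu_1=\mu_2$.*

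(ii) *If the differences $f(\lambda)$ satisfy (16) on a Müntz set in every direction, then $\mu_1-\mu_2$ is supported in $\prod_j[0,C_j]$.*

PROOF. Theorem 4.1 applies to $f$. The measure $x_1\cdots x_n\,d(\mu_1-\mu_2)$ has bounded support, and its moments are $f(\alpha+(1,\dots,1))$, $\alpha\in\mathbb N^n$. In case (i) they all vanish, so the measure is zero. In case (ii) they are $O(\prod_jC_j^{\alpha_j})$. By [6], Theorem 3.2, a compactly supported complex measure with such moments is supported in $\prod_j[-C_j,C_j]$. □

COROLLARY 4.3. (i) *If $\Lambda$ is a Müntz set, then the monomials $x^\lambda$, $\lambda\in\Lambda$, span a uniformly dense subspace of the continuous functions on $[0,1]^n$ that vanish where $x_1\cdots x_n=0$. In particular, they are complete in $L^p([0,1]^n)$ for $1\le p<\infty$.*

(ii) *If $\Lambda\subset\mathbb Z^n\setminus\{0\}$ is any set with $\sum_{\lambda\in\Lambda}\|\lambda\|^{-n}=\infty$, then these monomials are complete in $C(K)$ for every compact $K\subset\mathbb R_+^n$.*

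PROOF. Part (i) follows from Theorem 4.2 by duality.

For (ii), cover $\mathbb R^n$ by finitely many cones, each of which is mapped into an inner cone by a nonsingular integer matrix. For one of these matrices $S$, the set $S\Lambda$ contains a Müntz set. The substitution $\log x=S^{\mathsf T}\log t$ turns $x^\lambda$ into $t^{S\lambda}$, and Theorem 4.2 applies again. □

4.2. *Sharpness.* No condition on the densities alone can improve on $\sum\delta_k=\infty$. Given a summable sequence $(\delta_k)$ in $[0,1]$, a Blaschke product in $z_1$ can vanish on $c\delta_k2^{kn}$ lattice points of the $k$th block of a fixed inner cone, for all large $k$. The next theorem concerns the exponent in (2) and the role of the lattice.

THEOREM 4.4. (i) *Let $2/(n+1)<b\le2/n$. There is a nonzero measure with compact support in $\mathbb R_+^n$ whose moments vanish on a set $\Lambda\subset\mathbb N^n$, contained in an inner cone, with $\tau_k\asymp k^{-b}$ and $\delta_k\asymp k^{-bn}$ for large $k$.*

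(ii) *There are a nonzero measure $\mu$ with compact support in $\mathbb R_+^n$ and a separated set $\Lambda$ of real points in an inner cone, such that $\sum_{\lambda\in\Lambda}\|\lambda\|^{-n}=\infty$ and $\int x^\lambda\,d\mu=0$ for all $\lambda\in\Lambda$.*

Letting $b$ decrease to $2/(n+1)$ in (i), we see that $(n-1)/2$ cannot be increased in (2). Hence $(n+1)/2$ cannot be decreased in (8).

PROOF OF THEOREM 4.4. We construct sums $\sum c_te^{\langle t,z\rangle}$ with bounded real frequencies $t$ and finite norm $\sum|c_t|$. Such a sum equals $\int x^z\,d\mu$ for a measure with compact support in $\mathbb R_+^n$.

Put $\varepsilon_k=k^{-b}$. Choose $A$ large, and then $k_0$ large. Divide the integers $k\ge k_0$ into consecutive runs, so that the run starting at $k$ has $\lfloor c(A^2\varepsilon_k)^{-(n-1)/2}\rfloor$ members. This number is $o(k)$, so $\varepsilon_k$ varies by a factor at most 2 over two consecutive runs.

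Choose points $\theta_k$ in a fixed compact subset of $\mathbb R_+^n\cap\{s=1\}$ such that, within each run, the unit vectors $\omega_k=\theta_k/\|\theta_k\|$ are at least $A\sqrt{\varepsilon_k}$ apart. Let $\varrho_k$ be constant on each run, equal to 1 on the first, and increased by $A^2\varepsilon_k$ when a new run starts at $k$. Since $\sum\varepsilon_k^{(n+1)/2}<\infty$, we have $\varrho_k\le2$ if $k_0$ is large.

For a given $k$, write $\varepsilon=\varepsilon_k$, $R=2^k$ and $D=\lfloor\varepsilon R\rfloor$. Define
$$w_a(z)=\frac{z_a-\theta_{k,a}\,s(z)}{\sqrt\varepsilon\,R}\quad(a<n),\qquad Q_k=\{x:R\le s(x)<2R,\ 0\le w_a(x)\le2\text{ for }a<n\},$$
$$S_k=\{\varrho_k\omega_k+v+v':\ v\perp\omega_k,\ \|v\|\le C\sqrt\varepsilon,\ \|v'\|\le C\varepsilon\},$$
and put $S_{k_0-1}=\{0\}$. Then

$$\langle t,x\rangle\le\varrho_k\langle\omega_k,x\rangle-cA^2\varepsilon R\qquad(x\in Q_k,\ t\in S_l,\ l<k).\tag{17}$$

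To see this, let $\xi=x/\|x\|$. Then $\|\xi-\omega_k\|\le C\sqrt\varepsilon$, so $\varrho_k\langle\omega_k,\xi\rangle\ge\varrho_k-C\varepsilon$. If $l$ precedes the run of $k$, then $\|t\|\le\varrho_k-cA^2\varepsilon$. If $l$ is in the same run, then $d=\|\xi-\omega_l\|\ge\frac12A\sqrt\varepsilon$, and
$$\langle t,\xi\rangle\le\varrho_k-\tfrac12d^2+C\sqrt\varepsilon\,d+C\varepsilon\le\varrho_k-cA^2\varepsilon.$$

(i) Let $\Lambda_k\subset Q_k$ consist of the $D^n$ lattice points with
$$s(\lambda)=R+p_0\lfloor\varepsilon^{-1}\rfloor,\qquad\lambda_a=\lceil\theta_{k,a}s(\lambda)\rceil+p_a\lfloor\varepsilon^{-1/2}\rfloor\quad(a<n),$$
where $0\le p_0,\dots,p_{n-1}<D$. In the coordinates $(s/R,w_1,\dots,w_{n-1})$ they form a bounded $c/D$-separated set. A $j$-dimensional flat therefore contains at most $CD^j$ of them. This gives the stated values of $\tau_k$ and $\delta_k$.

For $\lambda\in\Lambda_k$, form the product of the following factors:

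- $e^{s(z)/R}-e^{\sigma/R}$, where $\sigma\ne s(\lambda)$ runs over 0 and the values of $s$ on $\bigcup_{l\le k}\Lambda_l$;
- $e^{w_a(z)}-e^{\sigma}$, for each $a<n$, where $\sigma\ne w_a(\lambda)$ runs over the values of $w_a$ on $\Lambda_k\cap\{s=s(\lambda)\}$.

Divide by the value at $\lambda$, and call the result $P_\lambda$. There are at most $CD$ factors. The nodes $\sigma/R$ from blocks $k-1$ and $k$ are $c/D$-separated, and the earlier ones are at distance at least $1/2$ from $s(\lambda)/R$. The nodes for each $w_a$ are also $c/D$-separated. By Stirling's formula, $P_\lambda$ has norm at most $e^{CD}$. It vanishes at 0 and at all other points of $\bigcup_{l\le k}\Lambda_l$.

Put $f_{k_0-1}=1$ and
$$f_k(z)=f_{k-1}(z)-\sum_{\lambda\in\Lambda_k}f_{k-1}(\lambda)\,e^{\varrho_k\langle\omega_k,z-\lambda\rangle}P_\lambda(z).$$
The new frequencies lie in $S_k$. If $f_{k-1}$ has norm at most 2, then by (17) the correction has norm at most $2D^ne^{CD-cA^2\varepsilon R}\le2^{-k}$. So the $f_k$ converge in norm. The limit vanishes on every $\Lambda_k$ and equals 1 at 0.

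(ii) Take $b=2/n$, and replace $R=2^k$ by a rapidly increasing sequence $R_k$. Inequality (17) remains true. Put $f_{k_0-1}=1$ and
$$f_k(z)=f_{k-1}(z)+e^{-A\varepsilon R}\,e^{\varrho_k\langle\omega_k,z\rangle}\prod_{p=1}^D\bigl(e^{w_1(z)}-e^{p/D}\bigr).$$
The new term has norm at most $e^{-A\varepsilon R/2}$.

Consider the points of $Q_k$ at which $Dw_1-\frac12\in\{0,\dots,D-1\}$. There the product has modulus at least $e^{-CD}$, so by (17) the new term exceeds $2|f_{k-1}|$ in modulus. If the $R_k$ grow fast enough, all later terms are negligible at these points.

The limit is therefore a nonzero function, real on $\mathbb R^n$, that changes sign at least $D-1$ times on each segment of $Q_k$ along which $s,x_2,\dots,x_{n-1}$ are constant. Give these quantities integer values, and keep one zero from every second interval of sign change. We obtain a separated set of at least
$$cDR(\sqrt\varepsilon R)^{n-2}\ge cR^n/k$$
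zeros in $Q_k$. Since $\sum1/k=\infty$, the proof is complete. □

REMARK 4.1. Condition (2) is sufficient and its exponent is optimal, but it is not necessary for an individual set. For example, the lattice points on a sufficiently sparse infinite family of rational rays in an inner cone form a set of uniqueness, although (2) fails. The proof of Corollary 3.2 allows $\tau_k^{-\kappa}$ to be replaced by $\tau_k^{-(n-1)/2}\log^{-C}(2+1/\tau_k)$. We do not know whether this logarithm can be removed.
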